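\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{proofclaim}{\noindent{\it Proof of claim.}\ }{\strut\hfill$\lozenge$\vspace{2ex}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ldeg}{\ell^{\mathrm{deg}}}

\title{On the minimum number of edges in graphs with no separator of small chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
For a positive integer $k$, let $\ell_k$ be the supremum of the reals $\ell$ such that every sufficiently large graph with $n$ vertices and fewer than $\ell n$ edges has a separator of chromatic number less than $k$.
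One has $\ell_1=1$ and, by a theorem of Chen and Yu, $\ell_2=2$.
Aubian et al.~\cite{ABBFP} refuted the conjecture that $\ell_k=k$ by showing that $\ell_k=(\frac12+o(1))k$, but the value of $\ell_k$ was not known for any $k\geq 3$.

We determine $\ell_k$ for all sufficiently large $k$:
\[
\ell_k=\min_{t\geq 1}\left(\frac{k+t-2}{2}+\frac{k+(k-1)\lceil k/t\rceil}{k+t-1}\right)=\frac k2+\sqrt{2k}+O(1).
\]
This minimum is an upper bound for every $k$, which gives $\ell_k<k$ for all $k\geq5$.
We also determine, up to an additive constant, the corresponding threshold for $(k-2)$-degenerate separators.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $n(G)$ and $m(G)$ for the numbers of vertices and edges of a graph $G$.
A {\bf separator} of $G$ is a set $S$ of vertices such that $G-S$ is disconnected.
When we speak of the chromatic number $\chi(S)$ or of the degeneracy of a set $S$, we mean that of the subgraph induced by $S$.
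A graph with fewer than $n-1$ edges is separated by the empty set, and it is natural to expect that a graph with few edges always has a separator with a simple structure.
The first result of this kind answered a question of Caro.

\begin{theorem}[Chen and Yu~\cite{CY}]\label{thm:CY}
Every graph on $n\geq 3$ vertices with fewer than $2n-3$ edges has an independent separator.
\end{theorem}

The next step is a conjecture which, according to~\cite{NVV}, was made by Kaneko in 2003. It was rediscovered by Chernyshev, Rauch, and Rautenbach~\cite{CRR}.

\begin{conjecture}[Kaneko; Chernyshev, Rauch, and Rautenbach]\label{conj:forest}
Every graph on $n\geq 4$ vertices with fewer than $3n-6$ edges has a separator inducing a forest.
\end{conjecture}

Bogdanov, Neustroeva, Sokolov, Volostnov, Russkin, and Voronov~\cite{BNSVRV} proved that connected graphs with fewer than $\frac{19n-28}{8}$ edges have such a separator, and that those with fewer than $\frac{80n-134}{31}$ edges have a bipartite one.

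\medskip

Following~\cite{ABBFP}, let $\ell_k$ be the supremum of the reals $\ell$ such that every sufficiently large graph $G$ with $m(G)<\ell\, n(G)$ has a separator $S$ with $\chi(S)<k$.
Define $\ldeg_k$ in the same way, asking instead that $S$ be $(k-2)$-degenerate. Then $\ldeg_k\leq \ell_k$.
Every separator of a $k$-tree contains a clique on $k$ vertices, so $\ell_k\leq k$.
Equality holds for $k=1$, for $k=2$ by Theorem~\ref{thm:CY}, and for $k=3$ if Conjecture~\ref{conj:forest} is true.
This led to the conjecture that $\ell_k=k$ for every $k$ (see~\cite{BNSVRV,ABBFP}).
In the other direction, considering the neighbourhood of a vertex of minimum degree gives $\ell_k\geq k/2$.
It turned out that this bound is the right one to first order.

\begin{theorem}[Aubian, Bonamy, Bourneuf, Fontaine, and Picasarri-Arrieta~\cite{ABBFP}]
$\ell_k\leq(1+o(1))\frac k2$ as $k\to\infty$.
\end{theorem}

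The best lower bound we know of for large $k$ comes from the degenerate version.

\begin{theorem}[Hartel, Rauch, and Rautenbach~\cite{HRR}]
$\ldeg_k\geq \frac k2+\Omega(\sqrt k)$.
\end{theorem}

These results leave the value of $\ell_k$ open for every $k\geq 3$. We find it for all but finitely many $k$. For positive integers $k$ and $t$, set
\[
f_k(t)=\frac{k+t-2}{2}+\frac{k+(k-1)\lceil k/t\rceil}{k+t-1}
\qquad\text{and}\qquad
\lambda_k=\min_{t\geq 1}f_k(t).
\]

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large. Every graph $G$ with $m(G)<\lambda_k\,(n(G)-k)$ has a separator of chromatic number less than $k$. Moreover, $\ell_k=\lambda_k$.
\end{theorem}

We have $\lambda_k=\frac k2+\sqrt{2k}+O(1)$, by Lemma~\ref{lem:lambda} below. The same estimate holds for degenerate separators, which generalise those of Conjecture~\ref{conj:forest}.

\begin{theorem}\label{thm:deg}
There is a constant $C$ such that, for sufficiently large $k$, every graph $G$ with $m(G)<(\frac k2+\sqrt{2k}-C)(n(G)-k)$ has a $(k-2)$-degenerate separator. Moreover, $\ldeg_k=\frac k2+\sqrt{2k}+O(1)$.
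\end{theorem}

Our proof follows the scheme by which Havet, Picasarri-Arrieta, and Rambaud~\cite{HPR} bounded the number of arcs in $4$-dicritical oriented graphs. Their work builds on the potential method of Kostochka and Yancey~\cite{KY} and of Postle~\cite{Postle}.
In this scheme, one first enlarges the class of objects so that it is closed under identifying vertices and completing sets into cliques.
These operations show that, in a minimum counterexample, every part has large potential, and a discharging argument concludes.
In~\cite{HPR}, the property preserved by the operations is that of not being $3$-dicolourable.
Our starting point is that they also preserve the absence of a separator of small chromatic number.

The larger class is here that of rooted graphs.
A {\bf rooted graph} is a pair $(G,B)$ where $B$, the {\bf root}, is a clique of $G$. We always write $H=V(G)\setminus B$.
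For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that have a neighbour in $X$.
We say that $(G,B)$ is {\bf $k$-tied} if $\chi(N(X))\geq k$ for every non-empty $X\subseteq H$.
It is {\bf weakly $k$-tied} if there is no non-empty $X\subseteq H$ for which $N(X)$ is $(k-2)$-degenerate.
Given a real $\lambda$, the {\bf potential} of a set $T\subseteq H$ is
\[
\rho(T)=\lambda|T|-e(T)-e(T,B),
\]
where $e(T)$ counts the edges inside $T$ and $e(T,B)$ those between $T$ and $B$.
The potential of~\cite{HPR} has a further term that accounts for the cliques created by the operations. We do not need one, because edges inside the root are not counted.

\begin{theorem}\label{thm:potential}
There is a constant $C$ such that the following holds for all sufficiently large $k$ and every rooted graph $(G,B)$.
\begin{enumerate}[label=(\roman*)]
\item If $(G,B)$ is $k$-tied and $\lambda=\lambda_k$, then $\rho(H)\leq 0$.
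\item If $(G,B)$ is weakly $k$-tied and $\lambda=\frac k2+\sqrt{2k}-C$, then $\rho(H)\leq 0$.
\end{enumerate}
\end{theorem}

Here is an outline of the proof of (i).
Identifications force the vertices of small degree in a minimum counterexample to be grouped into cliques, and discharging selects one such clique $Q$, of order $k+t-1$, say.
We look for a set $X$ of $t$ vertices of $Q$ such that $\chi(N(X))<k$. Only $k-1$ vertices of $Q$ lie in $N(X)$, so the danger comes from outside $Q$.
To keep $X$ tied to the root, each vertex of $Q$ needs about $k/t$ edges to $B$, and balancing $t/2$ against $k/t$ produces the term $\sqrt{2k}$.
Edges from $Q$ to the rest of $H$ cost only half as much, since both ends share them. We show that they are nevertheless useless, because $H$ is sparse and $X$ can be chosen at random.

The graphs that prove the upper bound have a clique on $k$ vertices in each of their separators. This has the following consequence.

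\begin{corollary}\label{cor:clique}
For sufficiently large $k$, the threshold that forces a separator containing no clique on $k$ vertices is also $\lambda_k$.
\end{corollary}

Our lower bounds require $k$ to be very large, and they say nothing about Conjecture~\ref{conj:forest}.
The upper bound $\ell_k\leq\lambda_k$ holds for every $k$.
For $k=1,\dots,6$, the values of $\lambda_k$ are $1,2,3,4,\frac{34}{7},\frac{11}{2}$. The formula thus agrees with the known and conjectured small values, and we propose the following.

\begin{conjecture}
$\ell_k=\lambda_k$ for every $k\geq 1$.
\end{conjecture}

Section~\ref{sec:rooted} collects some properties of rooted graphs.
The two parts of Theorem~\ref{thm:potential} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.
Section~\ref{sec:upper} contains the construction and derives Theorems~\ref{thm:main} and~\ref{thm:deg} and Corollary~\ref{cor:clique}.

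\section{Rooted graphs and their properties}\label{sec:rooted}

We write $d(v)$ for the degree of $v$, and $d_T(v)$ for its number of neighbours in a set $T$.
If $p$ is one of the functions $b,o,w,\mu,\mu^*$ defined later on vertices, then $p(X)$ stands for $\sum_{v\in X}p(v)$.
A {\bf core} is a non-empty set of vertices inducing a subgraph of minimum degree at least $k-1$.
A core has at least $k$ vertices, and a set is $(k-2)$-degenerate if and only if it contains no core.
An inclusion-wise minimal set of chromatic number at least $k$ is a core.

\begin{lemma}\label{lem:lambda}
For every $k\geq1$, we have $\frac k2+\sqrt{2k}-1\leq\lambda_k\leq\frac k2+\sqrt{2k}+\frac12$.
\end{lemma}

\begin{proof}
Let $\beta=\lceil k/t\rceil$ and $r=t\beta-k\geq0$. Then
\[
f_k(t)=\frac{k+t-2}{2}+\beta-\frac{r}{k+t-1}
\qquad\text{and}\qquad
\frac kt=\beta-\frac rt\leq\beta-\frac{r}{k+t-1}\leq\frac kt+1.
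\]
The lower bound follows from $\frac t2+\frac kt\geq\sqrt{2k}$, and the upper bound from the choice $t=\lceil\sqrt{2k}\,\rceil$.
\end{proof}

Until the end of Section~\ref{sec:proof2}, $k$ is sufficiently large and all constants implied by $O(\cdot)$ are absolute. In both parts of Theorem~\ref{thm:potential}, we then have
\[
\frac k2\leq\lambda\leq\frac k2+\frac32\sqrt k .
\]
A rooted graph is {\bf sparse} if $\rho(T)>0$ for every non-empty $T\subseteq H$. In that case, every such $T$ satisfies
\begin{equation}\label{eq:sparse}
\sum_{x\in T}\bigl(d_T(x)+2d_B(x)\bigr)<2\lambda|T|\leq(k+3\sqrt k)|T| .
\end{equation}
In particular, $d_B(x)<\lambda$ for every $x\in H$.

\begin{lemma}\label{lem:sparse}
A counterexample to either part of Theorem~\ref{thm:potential} with $|H|$ minimum is sparse.
\end{lemma}

\begin{proof}
Let $T$ be a non-empty subset of $H$. Complete $B\cup T$ into a clique and take it as the new root.
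For $X\subseteq H\setminus T$, the set $N(X)$ is unchanged and induces at least the same edges as before. So the new rooted graph is still $k$-tied (respectively weakly $k$-tied).
Its set of non-root vertices has potential $\rho(H)-\rho(T)$, and this is at most $0$ by minimality. Hence $\rho(T)\geq\rho(H)>0$.
\end{proof}

A set $U\subseteq H$ is {\bf thin} if every non-empty $T\subseteq U$ contains a vertex $y$ with $d_T(y)+d_B(y)\leq 0.998k$.
We shall use McDiarmid's inequality~\cite{McD}: if $Z$ is a function of $N$ independent random variables, and changing one of them changes $Z$ by at most $c$, then $\Pr(Z\leq\mathbb{E}Z-a)\leq\exp(-2a^2/(Nc^2))$ for every $a>0$.

\begin{lemma}\label{lem:thin}
Let $(G,B)$ be sparse and let $U\subseteq H$.
\begin{enumerate}[label=(\roman*)]
\item If $|U|\leq0.9k$, then $U$ is thin.
\item Let $t\geq1$ be an integer and let $P\subseteq H\setminus U$ with $|P|=3t\leq10\sqrt k$. Assume that every vertex of $P$ has at most $10\sqrt k$ neighbours in $U$, and that $e(P,U)\leq6.3k$. Then there is $X\subseteq P$ with $|X|=t$ such that $U\cap N(X)$ is thin.
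\end{enumerate}
\end{lemma}

\begin{proof}
By repeated use of~\eqref{eq:sparse}, we can order $U$ so that the set $F_y$ of neighbours of $y$ that come after $y$ satisfies $|F_y|+2d_B(y)<k+3\sqrt k$, for every $y\in U$.
We first check that a set $U'\subseteq U$ is thin whenever
\begin{equation}\label{eq:forward}
|F_y\cap U'|\leq0.995k+3\sqrt k\qquad\text{for every }y\in U'.
\end{equation}
Let $y$ be the first vertex of a non-empty set $T\subseteq U'$, so that $d_T(y)\leq|F_y\cap U'|$.
Then $d_T(y)+d_B(y)\leq0.9975k+3\sqrt k\leq0.998k$. Indeed, the first inequality follows from the choice of the order if $d_B(y)\geq k/400$, and from~\eqref{eq:forward} otherwise. This also proves (i).

For (ii), we may assume that $U\subseteq N(P)$, so $|U|\leq6.3k$.
Let $X'$ contain each vertex of $P$ independently with probability $\frac12$.
Consider $y\in U$ with $|F_y|\geq0.9k$, and let $Z_y=|F_y\setminus N(X')|$. By convexity,
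\[
\mathbb{E}Z_y=\sum_{z\in F_y}2^{-d_P(z)}\geq|F_y|\,2^{-e(P,U)/|F_y|}\geq0.9k\cdot2^{-7}>\frac{k}{150}.
\]
McDiarmid's inequality, with $N,c\leq10\sqrt k$ and $a=k/600$, gives $\Pr(Z_y\leq k/200)\leq e^{-\Omega(\sqrt k)}$.
Moreover, $|X'|\geq t$ with probability at least $\frac12$.
So there is an outcome in which $|X'|\geq t$ and $Z_y>k/200$ for all these vertices $y$.
If $X$ is any set of $t$ vertices of $X'$, then $U'=U\cap N(X)$ satisfies~\eqref{eq:forward}.
\end{proof}

Given a set $Q\subseteq V(G)$, we split $H\setminus Q$ into two parts.
Let $Y_Q$ be the set of its vertices with at least $k/1000$ neighbours in $Q$, and let $U_Q$ be the set of the others.
For $v\in Q\cap H$, we put
\[
b(v)=d_{B\setminus Q}(v),\qquad o(v)=d_{H\setminus Q}(v),\qquad w(v)=b(v)+\tfrac12\,o(v).
\]

\begin{lemma}\label{lem:peel}
Let $c$ be a constant, and let $L\subseteq Q\cap H$ satisfy $|Q\setminus L|\leq c\sqrt k$ and $o(L)\leq ck^{3/2}$. Then $|Y_Q|\leq2000c\sqrt k$.
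Furthermore, if $X\subseteq L$ and $U_Q\cap N(X)$ is thin, then every core contained in $N(X)$ is disjoint from $U_Q$.
\end{lemma}

\begin{proof}
Each vertex of $Y_Q$ has at least $k/2000$ neighbours in $L$, which gives the bound on $|Y_Q|$.
Suppose that $W\subseteq N(X)$ is a core and that $T=W\cap U_Q$ is non-empty. Take $y\in T$ with $d_T(y)+d_B(y)\leq0.998k$. Then
\[
d_W(y)\leq d_T(y)+d_B(y)+d_Q(y)+|Y_Q|\leq0.999k+2000c\sqrt k<k-1,
\]
which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:potential}(i)}\label{sec:proof1}

Set $\lambda=\lambda_k$, and let $(G,B)$ be a $k$-tied rooted graph with $\rho(H)>0$ and $|H|$ minimum. It is sparse by Lemma~\ref{lem:sparse}.
We begin with the identification step, which plays the role of the $\varphi$-identification of~\cite{HPR}.

\begin{claim}\label{cl:common}
Two non-adjacent vertices have fewer than $\lambda$ common neighbours.
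\end{claim}

\begin{proofclaim}
Let $u$ and $v$ be non-adjacent vertices with $c$ common neighbours. Since $B$ is a clique, we may assume that $u\in H$.
Identify $u$ with $v$, and put the new vertex in the root if and only if $v\in B$.
This yields a rooted graph $(G',B')$ with $|H'|=|H|-1$, and a surjective homomorphism $\pi$ from $G$ to $G'$.

Let $X'\subseteq H'$ be non-empty. Then $X=\pi^{-1}(X')$ is a non-empty subset of $H$, and $\pi$ maps $N(X)$ into $N(X')$.
Hence $\chi(N(X'))\geq\chi(N(X))\geq k$, and $(G',B')$ is $k$-tied.

Each common neighbour $z$ reduces by one the number of edges that have an end outside the root. Indeed, if $v,z\in B$, then $uz$ is mapped inside the root. Otherwise, $uz$ and $vz$ are both counted in $G$, and they have the same image.
So $H'$ has potential at least $\rho(H)-\lambda+c$. This is at most $0$ by minimality, and thus $c<\lambda$.
\end{proofclaim}

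A vertex of $H$ is {\bf light} if its degree is at most $1.01k$, and {\bf heavy} otherwise.
A {\bf large clique} is a maximal clique of $G$ with at least $k+1$ vertices.

\begin{claim}\label{cl:clique}
Every light vertex belongs to exactly one large clique.
\end{claim}

\begin{proofclaim}
Let $v$ be light. Since $\chi(N(v))\geq k$, the set $N(v)$ contains a core $W$.
Any two vertices of $W$ have at least $2(k-1)-1.01k>\lambda$ common neighbours, so they are adjacent by Claim~\ref{cl:common}.
Hence $W\cup\{v\}$ is a clique with at least $k+1$ vertices.

Suppose that $v$ lies in two distinct large cliques $Q$ and $Q'$. By maximality, some vertex of $Q$ is non-adjacent to some other vertex of $Q'$. So $|Q\cap Q'|<\lambda$ by Claim~\ref{cl:common}.
Then $d(v)>2(k+1)-\lambda-1>1.01k$, a contradiction.
\end{proofclaim}

We give each vertex $v\in H$ the {\bf initial charge} $\mu(v)=d_B(v)+\frac12d_H(v)$, and we apply a single rule.
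\begin{itemize}
\item[(R)] Every heavy vertex sends $\frac1{300}$ to each of its light neighbours.
\end{itemize}
Let $\mu^*$ denote the final charge. We have $\mu^*(H)=e(H)+e(H,B)<\lambda|H|$.
A heavy vertex $v$ satisfies $\mu^*(v)\geq(\frac12-\frac1{300})d(v)>0.501k>\lambda$. Therefore
\begin{equation}\label{eq:light}
\text{there are light vertices, and their average final charge is less than $\lambda$.}
\end{equation}

By Claim~\ref{cl:clique}, there is a large clique $Q$ whose set $L$ of light vertices satisfies $\mu^*(L)<\lambda|L|$.
Write $|Q|=k+t-1$, where $t\geq2$. Let $h=|Q\cap B|$, and let $g$ be the number of heavy vertices in $Q$.
For $v\in L$, we have
\[
\mu^*(v)\geq h+\frac{|Q|-h-1}{2}+w(v)+\frac{g}{300}.
\]
Setting $\overline w=w(L)/|L|$, we obtain
\begin{equation}\label{eq:Q}
\frac{k+t+h-2}{2}+\frac g{300}+\overline w<\lambda .
\end{equation}
By Lemma~\ref{lem:lambda}, this implies $\frac{t+h}{2}+\frac g{300}+\overline w<\frac32\sqrt k$. Hence
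\begin{equation}\label{eq:sizes}
t+h<3\sqrt k,\qquad |Q\setminus L|=h+g=O(\sqrt k),\qquad \overline w<\tfrac32\sqrt k,\qquad w(L)\leq2k^{3/2}.
\end{equation}
In particular, Lemma~\ref{lem:peel} applies to $Q$ and $L$. We define
\[
\kappa=k-h,\qquad\beta=\lceil\kappa/t\rceil,\qquad r=t\beta-\kappa .
\]
Note that $\beta\geq2$ and $0\leq r\leq t-1$.
The next claim is the only place where the exact value of $\lambda_k$ is used.

\begin{claim}\label{cl:budget}
$w(L)<\beta|L|-r$.
\end{claim}

\begin{proofclaim}
We have $(t+h)\beta-k=r+h(\beta-1)\geq r+h\geq0$, so $\lceil k/(t+h)\rceil\leq\beta$. Consequently,
\[
\lambda-\frac{k+t+h-2}{2}\leq\frac{k+(k-1)\beta}{|Q|+h}=\beta-\frac{(t+h)\beta-k}{|Q|+h}\leq\beta-\frac{r+h}{|Q|+h}\leq\beta-\frac{r}{|Q|-h}.
\]
The first inequality follows from $\lambda\leq f_k(t+h)$, and the last one is equivalent to $h(|Q|-h-2r)\geq0$.
With~\eqref{eq:Q}, we get $\overline w<\beta-\frac{r}{|Q|-h}-\frac g{300}$.
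If $g=0$, then $|L|=|Q|-h$ and we are done. If $g\geq1$, then $\overline w<\beta-\frac1{300}\leq\beta-\frac r{|L|}$ by~\eqref{eq:sizes}.
\end{proofclaim}

\begin{claim}\label{cl:X}
There is a set $X\subseteq L$ with $|X|=t$ such that $b(X)\leq\kappa-1$ and $U_Q\cap N(X)$ is thin.
\end{claim}

\begin{proofclaim}
By Lemma~\ref{lem:thin}(i), the set $U_Q\cap N(X)$ is thin whenever $o(X)\leq0.9k$.

If $t\leq\sqrt k/4$, let $X$ consist of $t$ vertices of $L$ on which $w$ is smallest.
Then $w(X)\leq t\overline w\leq\frac38k$, so $b(X)\leq\kappa-1$ and $o(X)\leq\frac34k$.

We may thus assume that $t>\sqrt k/4$, and so $\beta\leq4\sqrt k+1$. Let
\[
P=\{v\in L\mid b(v)\leq\beta-1\text{ and }w(v)\leq\beta+4\}.
\]
Every set $X$ of $t$ vertices of $P$ satisfies $b(X)\leq t(\beta-1)=\kappa+r-t\leq\kappa-1$.

\medskip
\noindent{\bf Case 1:} $|P|\geq3t$.
Each vertex $v\in P$ has $o(v)\leq2\beta+8\leq10\sqrt k$. Moreover, $3t\leq9\sqrt k$ and $3t(2\beta+8)\leq6k+30t\leq6.3k$.
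So Lemma~\ref{lem:thin}(ii), applied to $U_Q$ and any $3t$ vertices of $P$, provides $X$.

\medskip
\noindent{\bf Case 2:} $|P|<3t$.
Let $L^-=\{v\in L\mid w(v)<\beta\}$ and $\sigma=\sum_{v\in L^-}(\beta-w(v))$.
Since $L^-\subseteq P$, we have $\sigma\leq3t\beta\leq3.1k$. Claim~\ref{cl:budget} can be rewritten as
\begin{equation}\label{eq:sigma}
\sum_{v\in L\setminus L^-}(w(v)-\beta)<\sigma-r,
\end{equation}
and all terms of this sum are non-negative.
Hence at most $\sigma/4\leq0.775k$ vertices $v\in L$ have $w(v)>\beta+4$.
As $|L|\geq k-O(\sqrt k)$, we can choose a set $X_0$ of $t$ vertices of $L\setminus P$ with $w(v)\leq\beta+4$.
These vertices satisfy $\beta\leq b(v)\leq\beta+4$, and thus $o(v)\leq8$.

Let $\Delta=b(X_0)-\kappa+1=b(X_0)-t\beta+r+1$, so that $1\leq\Delta\leq5t$.
By~\eqref{eq:sigma}, we have $\Delta-1<\sigma\leq\sum_{v\in L^-}(\beta-b(v))$. The last sum is an integer, so it is at least $\Delta$.
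Build a set $X_1$ by taking vertices of $L^-$ one at a time, stopping as soon as $|X_1|=t$ or $\sum_{v\in X_1}(\beta-b(v))\geq\Delta$.
Let $X$ be obtained from $X_0$ by replacing $|X_1|$ of its vertices with those of $X_1$.

If $|X_1|=t$, then $X\subseteq P$ and $b(X)\leq\kappa-1$.
Otherwise, each replacement by a vertex $v$ decreases the sum of $b$ by at least $\beta-b(v)$, so $b(X)\leq b(X_0)-\Delta=\kappa-1$.
Finally, the stopping rule ensures that $\sum_{v\in X_1}(\beta-b(v))\leq\Delta+\beta$, and every $v\in L^-$ satisfies $o(v)<2(\beta-b(v))$.
Thus $o(X)\leq2(\Delta+\beta)+8t=O(\sqrt k)$, which is at most $0.9k$.
\end{proofclaim}

Fix $X$ as in Claim~\ref{cl:X}, and set $A=Q\setminus(X\cup B)$ and $E=N(X)\cap(B\setminus Q)$. Then $|A|=\kappa-1$ and $|E|\leq\kappa-1$.

\begin{claim}\label{cl:colour}
$\chi(A\cup E\cup Y_Q)\leq\kappa-1$.
\end{claim}

\begin{proofclaim}
Since $Q$ is a maximal clique, Claim~\ref{cl:common} shows that every vertex outside $Q$ has fewer than $\lambda$ neighbours in $A$.
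By sparsity, every vertex of $H$ has fewer than $\lambda$ neighbours in $E$.
Therefore $e(A,E)\leq b(L)+g\lambda=O(k^{3/2})$.
Add isolated dummy vertices to $E$ until $|E|=\kappa-1$. The bound on $e(A,E)$ implies that
\begin{equation}\label{eq:hole}
\text{if $A'\subseteq A$ and $E'\subseteq E$ are complete to each other, then $\min\{|A'|,|E'|\}<k/3$.}
\end{equation}

Recall that $|Y_Q|=O(\sqrt k)$, by Lemma~\ref{lem:peel}. We consider the vertices $y\in Y_Q$ in turn.
In each of $A$ and $E$, the vertex $y$ has at least $\kappa-1-\lambda-|Y_Q|\geq k/3$ non-neighbours that have not been used so far.
By~\eqref{eq:hole}, two of these, one in $A$ and one in $E$, are non-adjacent. Together with $y$ they form a colour class.

There remain $p=\kappa-1-|Y_Q|$ vertices in each of $A$ and $E$. It suffices to match them into $p$ non-adjacent pairs.
If this is impossible, then Hall's theorem gives non-empty sets $A'\subseteq A$ and $E'\subseteq E$, complete to each other, with $|A'|+|E'|>p$.
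Both have size less than $\lambda$, by the first paragraph. So both have size greater than $p-\lambda\geq k/3$, contrary to~\eqref{eq:hole}.
\end{proofclaim}

The set $N(X)\setminus U_Q$ is contained in $(Q\cap B)\cup A\cup E\cup Y_Q$. By Claim~\ref{cl:colour}, its chromatic number is at most $h+\kappa-1=k-1$.
On the other hand, $(G,B)$ is $k$-tied, so $N(X)$ contains a core of chromatic number at least $k$. This core is disjoint from $U_Q$, by Lemma~\ref{lem:peel}.
This contradiction proves Theorem~\ref{thm:potential}(i).\qed

\section{Proof of Theorem~\ref{thm:potential}(ii)}\label{sec:proof2}

Let $C$ be a large constant, let $k$ be large in terms of $C$, and set $\lambda=\frac k2+\sqrt{2k}-C$.
The constants implied by $O(\cdot)$ do not depend on $C$.
Let $(G,B)$ be a weakly $k$-tied rooted graph with $\rho(H)>0$ and $|H|$ minimum. It is sparse by Lemma~\ref{lem:sparse}.
We keep the definitions of light and heavy vertices, the charges and Rule~(R) from Section~\ref{sec:proof1}, so~\eqref{eq:light} still holds.

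Identifying vertices may destroy a core, so Claim~\ref{cl:common} is no longer available.
We replace cliques by near-cliques, in the spirit of Reed's dense decomposition~\cite{Reed}.
For each light vertex $v$, fix a core $K_v\subseteq N(v)$.
Then $k\leq|K_v|\leq d(v)\leq1.01k$, and each vertex of $K_v$ is non-adjacent to at most $0.01k$ other vertices of $K_v$.
For light vertices $u$ and $v$, write $u\sim v$ if $|K_u\cap K_v|\geq0.95k$.

\begin{claim}\label{cl:equiv}
The relation $\sim$ is an equivalence relation. If $u$ and $v$ are light and $u\in K_v$, then $u\sim v$.
\end{claim}

\begin{proofclaim}
Let $v$ be light. The set $T=K_v\setminus B$ is non-empty, because $d_B(v)<\lambda$.
Every $x\in T$ satisfies $d_T(x)+2d_B(x)\geq k-1+|K_v\cap B|-0.01k$. So $|K_v\cap B|\leq0.02k$, by~\eqref{eq:sparse}.

Suppose that $u$ and $v$ are light and that $0.5k\leq|K_u\cap K_v|<0.95k$. Let $T=(K_u\cup K_v)\setminus B$.
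Every vertex of $T$ has at least $k-1$ neighbours in $K_u\cup K_v$.
At least $0.48k$ vertices of $T$ lie in $K_u\cap K_v$. Each of them has at least $k-1$ neighbours in $K_u$ and at least $0.04k$ in $K_v\setminus K_u$.
The sum in~\eqref{eq:sparse} is then at least $(k-1)|T|+0.019k^2$, which is impossible since $|T|\leq2.02k$.

Hence $|K_u\cap K_v|\geq0.5k$ implies $u\sim v$.
If $u\sim x$ and $x\sim v$, then $|K_u\cap K_v|\geq1.9k-|K_x|\geq0.89k$, so $\sim$ is transitive. It is clearly reflexive and symmetric.
Finally, if $u\in K_v$ is light, then $u$ has at least $k-1$ neighbours in $K_v$, and at most $0.01k$ of them lie outside $K_u$. So $u\sim v$.
\end{proofclaim}

By~\eqref{eq:light}, some equivalence class $M$ satisfies $\mu^*(M)<\lambda|M|$. Pick $v\in M$ with $\mu^*(v)<\lambda$.
As $\mu(v)=\frac12d(v)+\frac12d_B(v)$ and $d(v)\geq k$, the numbers $d(v)-k$ and $d_B(v)$ are $O(\sqrt k)$, and so is the number of heavy neighbours of $v$.
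Let $K=K_v$, and let $L$ be the set of light vertices of $K$. Then $|K|\leq k+O(\sqrt k)$ and $|K\setminus L|=O(\sqrt k)$.
Let $Q$ be the set of vertices of $G$ with at least $0.9k$ neighbours in $K$.
We have $K\subseteq Q$ and, by Claim~\ref{cl:equiv}, $L\subseteq M\subseteq Q$.

\begin{claim}\label{cl:Qsize}
$|Q\setminus L|=O(\sqrt k)$.
\end{claim}

\begin{proofclaim}
Every vertex of $Q\setminus K$ has at least $0.8k$ neighbours in $K\setminus B$. So, with $T=Q\setminus B$,
\[
\frac{k-1}{2}|K\setminus B|+0.8k\,|Q\setminus K|\leq e(T)+e(T,B)<\lambda\bigl(|K\setminus B|+|Q\setminus K|\bigr).
\]
It follows that $(0.8k-\lambda)|Q\setminus K|=O(k^{3/2})$, and thus $|Q\setminus K|=O(\sqrt k)$.
\end{proofclaim}

In particular, $|Q|$ and $|L|$ both differ from $k$ by $O(\sqrt k)$.
The $O(\sqrt k)$ vertices of $M\setminus L$ have initial charge at least $k/2\geq\lambda-\frac32\sqrt k$, and $\mu(M)\leq\mu^*(M)<\lambda|M|$. Hence $\mu(L)\leq\lambda|L|+O(k)$.
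Let $k-1+\tau$ be the average of $d_Q(x)$ over $x\in L$, so that $\tau\geq0$, and let $\overline w=w(L)/|L|$.
Since $\mu(x)\geq\frac12d_Q(x)+w(x)$ for every $x\in L$, we obtain
\begin{equation}\label{eq:tau}
\frac\tau2+\overline w\leq\sqrt{2k}-C+O(1)\leq\frac32\sqrt k .
\end{equation}
Thus $w(L)\leq2k^{3/2}$, and Lemma~\ref{lem:peel} applies to $Q$ and $L$ with an absolute constant $c$.

\begin{claim}\label{cl:nocore}
There is an absolute constant $a\geq1$ such that, if $X\subseteq L$ and $\tau+a\leq|X|\leq4\sqrt k$, then $Q\setminus X$ contains no core.
\end{claim}

\begin{proofclaim}
Suppose that $|X|\leq4\sqrt k$ and that $W\subseteq Q\setminus X$ is a core. Since $|W|\geq k$, we have $|Q\setminus(W\cap L)|=O(\sqrt k)$.
So each vertex of $X$ has at least $|L|-O(\sqrt k)$ neighbours in $W\cap L$.
Every $x\in L$ satisfies $d_Q(x)\geq k-1$, and every $x\in W\cap L$ satisfies $d_Q(x)\geq k-1+d_X(x)$. Therefore
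\[
\tau|L|\geq e(X,W\cap L)\geq|X|\,|L|-O(k),
\]
that is, $|X|\leq\tau+O(1)$.
\end{proofclaim}

Let $t=\lceil\tau+a\rceil$. By~\eqref{eq:tau}, we have $3t\leq10\sqrt k$. Moreover, as $C$ is large,
\[
t(\overline w+20)\leq\frac12\Bigl(\frac t2+\overline w+20\Bigr)^2\leq\frac12\bigl(\sqrt{2k}-0.9C\bigr)^2\leq k-C\sqrt k .
\]
By Markov's inequality, at least $20|L|/(\overline w+20)\geq10\sqrt k$ vertices $x\in L$ satisfy $w(x)\leq\overline w+20$. Let $P$ consist of $3t$ of them.
Each $x\in P$ has $o(x)\leq2(\overline w+20)\leq10\sqrt k$, and $o(P)\leq6k$.
Lemma~\ref{lem:thin}(ii) thus gives a set $X\subseteq P$ with $|X|=t$ such that $U_Q\cap N(X)$ is thin.
The set $E=N(X)\cap(B\setminus Q)$ satisfies $|E|\leq b(X)\leq k-C\sqrt k$.

As $(G,B)$ is weakly $k$-tied, $N(X)$ contains a core $W$. By Lemma~\ref{lem:peel}, $W\subseteq(Q\setminus X)\cup E\cup Y_Q$ and $|Y_Q|=O(\sqrt k)$.
A vertex of $W\cap E$ has at most $|E|-1$ neighbours in $E$ and $O(\sqrt k)$ in $(Q\setminus L)\cup Y_Q$. So it has at least $\frac C2\sqrt k$ neighbours in $L$.
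Since $b(L)\leq2k^{3/2}$, it follows that $|W\cap E|\leq4k/C\leq k/20$.

Now a vertex outside $Q$ has fewer than $0.9k$ neighbours in $K$, at most $k/20$ in $W\cap E$, and $O(\sqrt k)$ in $(Q\setminus K)\cup Y_Q$. It therefore has fewer than $k-1$ neighbours in $W$.
Hence $W\subseteq Q\setminus X$, contrary to Claim~\ref{cl:nocore}. This proves Theorem~\ref{thm:potential}(ii).\qed

\section{An upper bound on \texorpdfstring{$\ell_k$}{lk}}\label{sec:upper}

In this section, $k$ is any positive integer. As in~\cite{ABBFP}, our graphs consist of cliques of order a little above $k$ with few edges leaving them. We send all these edges to one common clique, whose cost becomes negligible as the graph grows.

\begin{proposition}\label{prop:upper}
Let $k,t\geq1$. There are arbitrarily large graphs $G$ with $m(G)=f_k(t)\,n(G)+c_{k,t}$, where $c_{k,t}$ depends only on $k$ and $t$, in which every separator contains a clique on $k$ vertices.
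Consequently, $\ell_k\leq\lambda_k$ for every $k$, and $\ell_k<k$ for every $k\geq5$.
\end{proposition}

\begin{proof}
Let $s=k+t-1$, $\beta=\lceil k/t\rceil$ and $r=t\beta-k$.
Take a clique $R$ on $s\beta-r=k+(k-1)\beta$ vertices. Partition it into sets $R_1,\dots,R_s$, of which $r$ have size $\beta-1$ and the others have size $\beta$.
Add any number of disjoint cliques of order $s$, and join the $i$th vertex of each of them to all of $R_i$.
Each added clique contributes $s$ vertices and $\binom s2+|R|=s\,f_k(t)$ edges, so the number of edges is as stated.

Let $S$ be a set containing no clique on $k$ vertices. Then $|S\cap R|\leq k-1$, so $R\setminus S$ is a non-empty clique.
Each added clique has at least $t$ vertices outside $S$. These have at least $t\beta-r=k$ neighbours in $R$, and hence one in $R\setminus S$.
So $G-S$ is connected. This gives $\ell_k\leq\lambda_k$.

Finally, $f_5(3)=\frac{34}7<5$, and for $k\geq6$ we have $f_k(\lceil k/2\rceil)\leq\frac{3k+5}{4}<k$.
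\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:deg} and of Corollary~\ref{cor:clique}]
Let $k$ be sufficiently large, and let $G$ be a graph with more than $k$ vertices and no separator of chromatic number less than $k$.
Choose any set $B$ of $k$ vertices, and let $G^+$ be obtained from $G$ by completing $B$ into a clique.
Let $X\subseteq V(G)\setminus B$ be non-empty. The set $N(X)$ is the same in $G$ and in $G^+$.
Either it contains $B$, or it separates $X$ from a vertex of $B$ in $G$. In both cases, it has chromatic number at least $k$ in $G^+$.
So $(G^+,B)$ is $k$-tied, and Theorem~\ref{thm:potential}(i) gives $m(G)\geq\lambda_k(n(G)-k)$.

If $G$ has no $(k-2)$-degenerate separator, the same argument shows that $(G^+,B)$ is weakly $k$-tied, because $B$ is a core of $G^+$.
Theorem~\ref{thm:potential}(ii) then gives $m(G)\geq(\frac k2+\sqrt{2k}-C)(n(G)-k)$.

The matching upper bounds follow from Proposition~\ref{prop:upper}, Lemma~\ref{lem:lambda} and the inequality $\ldeg_k\leq\ell_k$.
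For Corollary~\ref{cor:clique}, note that a separator of chromatic number less than $k$ contains no clique on $k$ vertices, while the graphs of Proposition~\ref{prop:upper} have such a clique in every separator.
\end{proof}

\end{document}
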